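\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{setspace}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OIP}{\Omega^{\text{\rm IP}}}
\newcommand{\ORW}{\Omega^{\text{\rm RW}}}
\newcommand{\gip}{\gamma^{\text{\rm IP}}}
\newcommand{\grw}{\gamma^{\text{\rm RW}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{{\bf Proof:}}{\hfill$\square$\vskip.5cm}
\newenvironment{proofof}{}{\hfill$\square$\vskip.5cm}

\title{A Short Proof of the Spectral Gap Formula for the Interchange Process on Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\maketitle

\begin{abstract}
We give an elementary proof that the interchange process and the random walk on the grid
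$\{1,\dots,n\}^d$ both have spectral gap $2-2\cos(\pi/n)$, for all $d\geq 1$ and $n\geq 2$.
This contains the asymptotic theorem of Starr and Conomos, and of Morris.
We expand the square of the generator and observe that each unit square of the grid makes a
nonnegative contribution. What remains is a tridiagonal quadratic form on each line.
The proof uses no induction, no boundary estimate and no octopus inequality.

\vspace{8pt}
\noindent
{\small \bf MSC numbers:} 82C22; 60K35
\end{abstract}

\section{Introduction}

The subject of this note is the spectral gap of the interchange process (IP).
Place one labelled particle on each vertex of a finite connected graph $G$, and let the two particles
on each edge swap at rate $1$.
Any one particle then performs the random walk (RW) on $G$, so the two spectral gaps satisfy
$\gip(G)\leq\grw(G)$.
Aldous conjectured that equality always holds.
Following Starr and Conomos \cite{SC}, we call $G$ an Aldous graph when it does.

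Handjani and Jungreis \cite{HJ} settled the case of trees by an induction which deletes one vertex
at a time.
Starr and Conomos \cite{SC}, and independently Morris \cite{Morris}, carried this induction over to the
hypercubes $R^d_n=\{1,\dots,n\}^d$ with nearest-neighbor edges, and proved that
$\gip(R^d_n)/\grw(R^d_n)\to1$.
Both proofs pass through irregular graphs lying between consecutive hypercubes, and have to estimate the
RW gap there.
This is done by a discrete trace theorem in \cite{SC}.
In the shorter paper \cite{Morris}, it is done by comparing with a graph with pendant edges and
splitting the boundary into good and bad vertices.

The full conjecture was later proved by Caputo, Liggett and Richthammer \cite{CLR}.
They combine the same induction with electrical network reduction and with their octopus inequality,
whose proof is the hard part (see also \cite{Cesi}).

We shall work on $R^d_n$ directly, and prove the following from scratch.

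\begin{theorem}
\label{thm:main}
For all $d\geq1$ and $n\geq2$,
$$
\gip(R^d_n)\, =\, \grw(R^d_n)\, =\, 2-2\cos(\pi/n)\, .
$$
In particular, $\lim_{n\to\infty}\gip(R^d_n)/\grw(R^d_n)=1$ for every $d\geq 1$.
\end{theorem}

\begin{remark}
The limit is the main theorem of \cite{SC}, and the equality is a special case of \cite{CLR}.
Our contribution is the proof, which relies on none of the papers cited.
\end{remark}

\subsection{Outline for proof}

\subsubsection{Squaring the generator}

Let $L=-\OIP(G)$. To bound the gap below by $\gamma$, it suffices to show that
$\|Lf\|^2\geq\gamma\ip{f}{Lf}$.
Since $L$ is a sum over edges, the left side is a sum over pairs of edges.
Disjoint edges contribute nonnegative terms, and the term from two adjacent edges is controlled by an
angle bound.
On a path these two facts already give the exact gap.

This much is known.
Squaring the generator is the method of Knabe \cite{Knabe} for quantum spin chains, and the Bochner
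method of Boudou, Caputo, Dai Pra and Posta \cite{BCDP} for particle systems.
Caputo \cite{Caputo} applied it on the complete graph, grouping the pairs of edges into triangles.
For the path, Kassabov \cite{Kassabov} obtained the exact gap from angles between subspaces and a
tridiagonal matrix.
Our treatment of a single line is the unbiased case of the argument of Greaves and Zhu \cite{GZ},
as presented in \cite{JM}.

\subsubsection{Discarding the unit squares}

When $d\geq2$, two edges can also meet at a right angle, and the angle bound loses too much on such pairs.
But each such pair lies in exactly one unit square.
We group the four corners of a square with its two pairs of opposite sides, and show that these six terms
have a nonnegative sum.
All the squares can then be discarded, and the lines of the grid no longer interact.
Grouping pairs of edges into small boxes is familiar from finite-size criteria for spin systems, such as
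\cite{LX}.
The observation that for the IP this can be done with no loss at all appears to be new.

\section{Set-up}

Let $G=(V,E)$ be a finite connected graph with at least two vertices, and let $S_V$ be the group of
permutations of $V$.
We label the particles by $V$, and read $\eta\in S_V$ as the configuration with particle $i$ at $\eta(i)$.
Let $\ell^2(S_V)$ be the space of real functions on $S_V$, with the standard inner product.
We identify $\sigma\in S_V$ with the orthogonal operator $(\sigma f)(\eta)=f(\sigma^{-1}\eta)$.
This identification respects products.

For an edge $e$, let $\tau_e$ be the transposition of its endpoints, and put $\nabla_e=I-\tau_e$.
Since $\tau_e$ is a self-adjoint involution, $\frac12\nabla_e$ is an orthogonal projection, and
\begin{equation}
\label{eq:basic}
\tau_e\nabla_e f\, =\, -\nabla_e f\, ,\qquad \|\nabla_e f\|^2\, =\, 2\ip{f}{\nabla_e f}\, .
\end{equation}
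The generators of the two processes are given by
$$
-\OIP(G)\, =\, L\, :=\, \sum\nolimits_{e\in E}\nabla_e\, ,\qquad
-\ORW(G)\,g(x)\, =\, \sum\nolimits_{y:\,\{x,y\}\in E}\,[g(x)-g(y)]\, .
$$
Both of these operators are positive semi-definite and, as $G$ is connected, vanish only on constants.
Their smallest positive eigenvalues are $\gip(G)$ and $\grw(G)$.
If $g$ is an eigenfunction of $\ORW(G)$ and $i\in V$, then $\eta\mapsto g(\eta(i))$ is an eigenfunction of
$\OIP(G)$ with the same eigenvalue. Hence
\begin{equation}
\label{eq:easy}
\gip(G)\, \leq\, \grw(G)\, .
\end{equation}

\section{Pairs of Edges}

\begin{lemma}
\label{lem:pair}
Let $a$ and $b$ be distinct edges, let $f\in\ell^2(S_V)$, and put $u=\nabla_a f$ and $v=\nabla_b f$.
\begin{itemize}
\item[(i)] If $a$ and $b$ are disjoint, then $\ip{u}{v}\geq0$.
\item[(ii)] If $a$ and $b$ share a vertex, then $2\ip{u}{v}\geq-\|u\|\,\|v\|$.
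\end{itemize}
\end{lemma}
\begin{proof}
(i) The orthogonal projections $\frac12\nabla_a$ and $\frac12\nabla_b$ commute, so their product is
positive semi-definite.

(ii) Write $s=\tau_a$, $t=\tau_b$ and $M=I+st+ts$.
Then $\frac13M$ is the average over a group of order three, so it is an orthogonal projection.
Also $Ms=s+t+sts=Mt$, so $Mu=Mv$.
By (\ref{eq:basic}), $\ip{tsu}{v}=\ip{su}{tv}=\ip{u}{v}$. Therefore
$$
0\, \leq\, \ip{Mv}{v}\, =\, \ip{Mu}{v}\, =\, 2\ip{u}{v}+\ip{stu}{v}\, \leq\, 2\ip{u}{v}+\|u\|\,\|v\|\, .
$$
\end{proof}

\section{An Inequality for Squares}

\begin{lemma}
\label{lem:square}
Let $a,b,a',b'$ be the sides of a $4$-cycle, in cyclic order.
For every $f\in\ell^2(S_V)$, the sum of $\ip{\nabla_e f}{\nabla_{e'}f}$ over the six pairs $\{e,e'\}$ of
distinct sides is nonnegative.
\end{lemma}
\begin{proof}
Put $u=\nabla_af$, $u'=\nabla_{a'}f$, $v=\nabla_bf$ and $v'=\nabla_{b'}f$. The sum in question is
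$$
q(f)\, =\, \ip{u}{u'}+\ip{v}{v'}+\ip{u+u'}{v+v'}\, .
$$
It is the quadratic form of the self-adjoint operator $K=\frac12\sum_{e\neq e'}\nabla_e\nabla_{e'}$, where
the sum is over ordered pairs of sides.
The permutations $\rho=\tau_a\tau_{a'}$ and $\rho'=\tau_b\tau_{b'}$ are the two reflections of the square
in its midlines.
They are commuting involutions, and they commute with $K$ because they permute the sides.
So $K$, $\rho$ and $\rho'$ have a common orthonormal eigenbasis, and we may assume that $\rho f=\pm f$ and
$\rho'f=\pm f$.

If $\rho f=-f$, then $\tau_{a'}f=-\tau_af$, so $u+u'=2f$.
The last term of $q(f)$ is then $\|v\|^2+\|v'\|^2$ by (\ref{eq:basic}), and the first two terms are
nonnegative by Lemma \ref{lem:pair}(i).
The case $\rho'f=-f$ is symmetric.

If $\rho f=\rho'f=f$, then $u'=u$ and $v'=v$. Now Lemma \ref{lem:pair}(ii) gives
$$
q(f)\, =\, \|u\|^2+\|v\|^2+4\ip{u}{v}\, \geq\, \big(\|u\|-\|v\|\big)^2\, \geq\, 0\, .
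$$
\end{proof}

\section{Completion of the Proof of the Main Theorem}

\begin{proofof}{\bf Proof of Theorem \ref{thm:main}:}
Let $G=R^d_n$ and $\gamma=2-2\cos(\pi/n)$.
Given $f\in\ell^2(S_V)$, write $u_e=\nabla_ef$, so that
\begin{equation}
\label{eq:expand}
\|Lf\|^2\, =\, \sum\nolimits_{e}\|u_e\|^2+2\sum\nolimits_{\{e,e'\}}\ip{u_e}{u_{e'}}\, .
\end{equation}
The second sum is over unordered pairs of distinct edges. Each pair is of exactly one of three types:
\begin{enumerate}
\item two sides of a unit square of $R^d_n$, in which case the pair determines the square;
\item two consecutive edges of a line parallel to a coordinate axis;
\item any other pair.
\end{enumerate}
Two perpendicular edges with a common vertex are of type 1, so a pair of type 3 is disjoint.
We discard the pairs of type 1, one square at a time, by Lemma \ref{lem:square}.
We discard those of type 3 by Lemma \ref{lem:pair}(i).

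Every edge lies on exactly one line, so what is left of (\ref{eq:expand}) is a sum over lines.
Take a line with edges $e_1,\dots,e_{n-1}$ in order, and put $t_j=\|u_{e_j}\|$.
By Lemma \ref{lem:pair}(ii), it contributes at least
$$
\sum_{j=1}^{n-1}t_j^2-\sum_{j=1}^{n-2}t_jt_{j+1}\, \geq\, \frac{\gamma}{2}\sum_{j=1}^{n-1}t_j^2\, .
$$
This inequality holds because the tridiagonal matrix of the form on the left has eigenvectors
$(\sin(jk\pi/n))_{j=1}^{n-1}$ and eigenvalues $1-\cos(k\pi/n)$, for $k=1,\dots,n-1$.
Summing over the lines and using (\ref{eq:basic}), we obtain
$$
\|Lf\|^2\, \geq\, \frac{\gamma}{2}\sum\nolimits_e\|u_e\|^2\, =\, \gamma\ip{f}{Lf}\, .
$$
Thus every eigenvalue $\lambda$ of $L$ satisfies $\lambda^2\geq\gamma\lambda$, and so
$\gip(R^d_n)\geq\gamma$.

Finally, let $g(x)=\cos\big(\pi(x_1-\frac12)/n\big)$.
This formula takes equal values at $x_1=0$ and $x_1=1$, and also at $x_1=n$ and $x_1=n+1$.
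Hence $-\ORW(R^d_n)\,g=\gamma g$, on the boundary as well as in the interior.
Since $g\neq0$, we have $\grw(R^d_n)\leq\gamma$, and (\ref{eq:easy}) completes the proof.
\end{proofof}

\begin{remark}
The same grouping works for the Cartesian product $G\,\square\,H$ of any two connected graphs, each with at
least two vertices.
The lines are replaced by the copies of $G$ and of $H$.
Two edges which do not lie in a common copy are either disjoint or sides of a product square
$a\,\square\,b$, and any two sides determine that square.
The part $L'$ of $L$ belonging to one copy of $G$ is a direct sum of copies of $-\OIP(G)$, so
$\|L'f\|^2\geq\gip(G)\ip{f}{L'f}$, and likewise for $H$.
Hence Lemmas \ref{lem:pair}(i) and \ref{lem:square} give
$$
\gip(G\,\square\,H)\, \geq\, \min\{\gip(G),\gip(H)\}\, .
$$
Since $\grw(G\,\square\,H)=\min\{\grw(G),\grw(H)\}$, a product of Aldous graphs is an Aldous graph.
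This covers boxes with unequal side-lengths.
\end{remark}

\end{document}
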